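\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{prop}{Proposition}[section]
\newtheorem{defi}[prop]{Definition}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\cInd}{c-Ind}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\tr}{tr}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\Qp}{\mathbf Q_p}
\newcommand{\FF}{\mathcal F}
\newcommand{\KK}{\mathbb K}
\newcommand{\oK}{\mathcal O}
\newcommand{\Cc}{C_c^{\infty}}
\newcommand{\Ub}{\overline U}
\newcommand{\Pb}{\overline P}
\newcommand{\Qb}{\overline Q}
\newcommand{\Nb}{\overline N}
\newcommand{\spn}[1]{\langle #1\rangle}
\title{On the restriction of mod $p$ representations to subgroups of a minimal parabolic}
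\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\tableofcontents

\section{Introduction}
Let $F$ be a non-Archimedean local field with residue characteristic $p$, let $G$ be the group of $F$-points of a connected reductive group, and let $P=ZU$ be a minimal parabolic subgroup, with unipotent radical $U$. We consider smooth representations over $k=\overline{\mathbf F}_p$. For $G=\GL_2(F)$, Pa\v sk\=unas \cite{pas} proved that a supersingular representation stays irreducible on $P$, and that every $P$-map from it to a smooth representation of $G$ is $G$-equivariant. We show that, for every $G$ and every $F$, a single element of $Z$ can take the place of the whole of $Z$.

Call $t\in Z$ \emph{contracting} if $t^nut^{-n}\to1$ for all $u\in U$. Call a subgroup $H\subseteq P$ \emph{large} if it contains $U$ and a contracting element. The basic example is $t^{\ZZ}U$, which in semisimple rank at least $2$ is not even cocompact modulo the centre. Let $G'$ be the subgroup generated by the conjugates of $U$. Thus $G'=\SL_n(F)$ for $\GL_n(F)$, and $G'=G$ if $G$ is semisimple and simply connected without anisotropic factors. Our main result is the following.

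\begin{thm}\label{main}
Let $H\subseteq P$ be large and let $\pi$ be an irreducible admissible representation of $G$.
\begin{itemize}
\item[(i)] If $\pi$ is supersingular, every $H$-stable subspace of $\pi$ is $G'$-stable. In particular $\pi|_H$ is irreducible if $HG'=G$.
\item[(ii)] If $\pi$ is supersingular and $\pi'$ is any smooth representation of $G$, then
$$\Hom_H(\pi,\pi')=\Hom_{HG'}(\pi,\pi').$$
\item[(iii)] For any $\pi$, if $\pi'$ is irreducible admissible and $\pi|_H\cong\pi'|_H$, then $\pi|_{HG'}\cong\pi'|_{HG'}$.
\item[(iv)] A closed subgroup of $P$ acts irreducibly on the Steinberg representation $\St$ if and only if it is large.
\end{itemize}
\end{thm}

Twisting by characters shows that $HG'$ cannot in general be replaced by $G$. Part (iv) says that, for an irreducibility statement which includes $\St$, as that of \cite{pas} does, our class of subgroups is the largest possible. The length of a parabolically induced representation over $H$ is given by Proposition \ref{cell}. In higher rank we do not determine all the $H$-maps out of a non-supersingular representation. For $\GL_2(F)$ we can say more, and admissibility is not needed. Recall the division of irreducible representations into characters, principal series, twists of $\St$ and supersingular representations \cite{bl}.

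\begin{thm}\label{gl2}
Let $G=\GL_2(F)$, let $H$ be large, let $\pi$ be irreducible with a central character and let $\pi'$ be smooth.
\begin{itemize}
\item[(i)] If $\pi$ is a principal series, $\pi|_H$ has length $2$. Otherwise every $H$-stable subspace of $\pi$ is $G'$-stable.
\item[(ii)] We have $\Hom_H(\pi,\pi')=\Hom_{HG'}(\pi,\pi')$ if $\pi$ is a character, is supersingular, or is a principal series $\Ind_P^G\chi$ such that $\chi|_H$ does not extend to a smooth character of $G$. For the other principal series the equality fails for some character $\pi'$.
\item[(iii)] We have $\Hom_H(\St,\pi')\cong\varinjlim_Y\Hom_G(\Ind_{\Pb}^Gk[P/HY],\pi')$, where $\Pb$ is the opposite Borel subgroup and $Y$ runs over the compact open subgroups of $Z$.
\end{itemize}
\end{thm}

The case $H=P$ is \cite[Theorem 1.1]{pas}. Taking $H=\left(\begin{smallmatrix}F^\times&F\\0&1\end{smallmatrix}\right)$ in Theorems \ref{main} (iii) and \ref{gl2} (ii), we see that an irreducible representation of $\GL_2(F)$ with a central character is determined, central character included, by its restriction to the mirabolic subgroup. With complex coefficients all supercuspidal representations have the same restriction to this group. In \S\ref{last} we extend Theorem \ref{main} (i) and (ii) to modules of finite length and to unitary Banach space representations.

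The first results of this kind are due to Berger \cite{berger}, for $\GL_2(\Qp)$, and to Vign\'eras \cite{vig}, for principal series. The theorem of Pa\v sk\=unas was carried over to unramified $\mathrm U(2,1)$ by Xu \cite{xu} and to $\SL_2(F)$ by Das \cite{das}, who also reports on work announced by Abdellatif and Hauseux for groups of rank one. These results concern $H=P$. The closest work on a smaller group is \cite[\S2.1]{local}, which treats $H=\left(\begin{smallmatrix}p^{\ZZ}&F\\0&p^{\ZZ}\end{smallmatrix}\right)$ for $F/\Qp$ unramified. Theorem 2.1.6 there proves that an admissible supersingular $\pi$ is irreducible on $H$ under further hypotheses, one of which concerns the graded module of $\pi$ over an Iwasawa algebra. By Theorem \ref{gl2}, a supersingular $\pi$ is irreducible on this group exactly when it is irreducible on $\det^{-1}(p^{\ZZ})$.

The method of \cite{pas} starts from a vector fixed by a pro-$p$ Iwahori subgroup, and needs the compact part of $Z$ to produce one. In \S\ref{key} we extend that method to all $G$ by an argument with galleries. The main step is to remove the compact part of $Z$. An intertwiner which does not commute with it yields operators which behave like multiplication by non-constant functions on the flag variety, and Lemma \ref{nomult} shows that a supersingular representation has no such operators. The idea of viewing a representation as spread out over the flag variety comes from Colmez \cite{colmez}.

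\section{Notations}
Let $S$ be the maximal split torus with centraliser $Z$, let $\Pb=Z\Ub$ be opposite to $P$, and let $Z_G$ be the centre of $G$. The group $G'$ is the image of a simply connected group, and $G=ZG'$; see \cite[II.4]{ahhv}. Set $Z'=Z\cap G'$ and $S'=S\cap G'$. The groups $Z/S$, $Z'/S'$ and $Z/S'Z_G$ are compact, and every element of $S$ has a power in $S'Z_G$. The letter $Y$ always denotes a compact open normal subgroup of $Z$; there are arbitrarily small ones. We write $\spn{\cdot}$ for the $k$-linear span, and $\phi^g=g^{-1}\phi g$ for a linear map $\phi$ between representations. We use freely that a non-zero smooth representation of a pro-$p$ group has non-zero invariants.

\begin{lem}\label{Y}
Let $t_0$ be contracting and let $v$ be a vector fixed by $Y$. Then $V=\spn{Ut_0^{\ZZ}v}$ is $Y$-stable. A linear map $\phi$ on $V$ which commutes with $U$ and $t_0$ commutes with $Y$ if $Y$ fixes $\phi(v)$. For some $r\ge1$ the coset $t_0^rY$ contains a contracting element of $S\cap S'Z_G$.
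\end{lem}
\begin{proof}
For $y\in Y$ we have $yut_0^nv=(yuy^{-1})t_0^nv$, and likewise for $\phi(v)$. The last assertion holds because $Z/SY$ is finite.
\end{proof}

Let $\Delta$ be the set of simple roots. For $\alpha\in\Delta$ write $U=U^\alpha\rtimes U_\alpha$, where $U_\alpha$ is the root group (containing $U_{2\alpha}$) and $U^\alpha$ is the product of the other ones. The group $G_\alpha$ generated by $U_{\pm\alpha}$ normalises $U^\alpha$. For $1\ne u\in U_\alpha$ let $m(u)$ be the unique element of $U_{-\alpha}uU_{-\alpha}$ normalising $S$.

\begin{lem}\label{gen}
The group $Z'$ is generated by the $z\in Z$ such that $\bar uu\in U_\alpha zU_{-\alpha}$ for some $\alpha\in\Delta$, $u\in U_\alpha$ and $\bar u\in U_{-\alpha}$. Each of these has the form $m(u_1)^{-1}m(u_2)$ with $u_1,u_2\in U_\alpha$.
\end{lem}
\begin{proof}
Let $Z''$ be the group they generate. Write $z\in Z'$ as $g_r\cdots g_1$, with each $g_i$ in $U$ or in some $U_{-\alpha}$. As $U\Pb$ is open and dense, there is $u\in U$ such that all $g_i\cdots g_1u$ lie in $U\Pb$. By induction, using $U=U^\alpha U_\alpha$, they lie in $UZ''\Ub$. For $i=r$ this gives $z\in Z''$. Finally, if $\bar uu=u'z\bar u'$ and $u\ne1$, then $u'\neq1$ and $m(u)=m(u')z$.
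\end{proof}

We use Bruhat--Tits theory for $G'$; the facts below can be found in \cite{vig1}. The affine Weyl group $W$ acts simply transitively on the alcoves of the reduced apartment of $S$. Fix an alcove $C$, and let $\Sigma$ be the set of reflections in its walls. Let $Z_0$ be the maximal compact subgroup of $Z'$ and $Z_1$ its pro-$p$ Sylow subgroup; $Z_0/Z_1$ is finite abelian. The stabiliser in $G'$ of an alcove $D$ is $J_D=Z_0I_D$, where $I_D=U_DZ_1\Ub_D$ is a normal pro-$p$ subgroup, $U_D\subset U$ and $\Ub_D\subset\Ub$. We have $G'=\bigcup_{w\in W}UwJ_C$.

Let $\Phi$ be the finite set of unit vectors normal to walls. A step from $D$ to an adjacent alcove $D'$ has a direction in $\Phi$, and $\beta(w,s)$ denotes that of the step from $wC$ to $wsC$. The step is \emph{ascending} if $U_D\subsetneq U_{D'}$. Equivalently, its direction lies in a positive system $\Phi^+=\{\beta:(\beta,\rho)>0\}$, where $\rho$ is a fixed regular vector. A gallery of ascending steps is minimal. If $D'$ is the translate of $D$ by a dominant vector, there is an ascending gallery from $D$ to $D'$. If $t$ is contracting, then $t^{-1}$ translates by a strictly dominant vector, so for any $D$, $D'$ there is an ascending gallery from $t^nD$ to $D'$ when $n$ is large.

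\section{Key}\label{key}
In this section we find eigenvectors for the affine Hecke algebra using only operators from $P$. For a vector $v$ fixed by $I_D$ put
$$\tr_{D,D'}v=\sum_{g\in I_{D'}/(I_D\cap I_{D'})}gv.$$
These maps compose along minimal galleries. Along an ascending gallery the sum may be taken over $U_{D'}/U_D$.

\begin{defi}
A smooth representation $\pi$ of $G'$ is \emph{nil} if, for every infinite ascending gallery $D_0,D_1,\dots$ and every $v\in\pi^{I_{D_0}}$, we have $\tr_{D_0,D_n}v=0$ for some $n$.
\end{defi}

\begin{lem}\label{nil}
Characters of $G$ and irreducible admissible supersingular representations of $G$ are nil. So are all supersingular representations of $\GL_2(F)$ in the sense of \cite{bl}.
\end{lem}
\begin{proof}
For characters this is clear. The pro-$p$ Iwahori subgroup of $G$ at $D$ is $\hat I_D=\hat Z_1I_D$, for a pro-$p$ group $\hat Z_1\subset Z$ which commutes with the traces. Suppose that no trace of $v$ along the gallery vanishes. The spaces $\tr_{D_0,D_n}\spn{\hat Z_1v}$ eventually have constant non-zero dimension, and such a space contains a vector fixed by $\hat Z_1$ whose further traces are all non-zero. So it suffices to consider vectors fixed by $\hat I_{D_0}$.

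Let $\pi$ be admissible and supersingular. By \cite[Theorem 5.3]{ov}, $\pi^{\hat I_C}$ is a finite-dimensional supersingular Hecke module. By the classification of simple supersingular modules \cite[\S6]{vig3}, it is a successive extension of characters of the affine subalgebra, each of which vanishes on a generator $T_s$ in every irreducible component of $\Sigma$. Such a character is non-zero on $T_w$ for only finitely many $w\in W$. Hence $T_w$ kills $\pi^{\hat I_C}$ when $w$ is long enough. Up to translation, the trace along a minimal gallery of length $n$ is a $T_w$ with $w$ of length $n$.

For $\GL_2(F)$ we must show that $\sum_\lambda\left(\begin{smallmatrix}\varpi&[\lambda]\\0&1\end{smallmatrix}\right)$, with $\varpi$ a uniformiser and $\lambda$ in the residue field, is locally nilpotent on the pro-$p$ Iwahori invariants. It sends an Iwahori eigenvector to zero or to a vector generating an irreducible representation of the maximal compact subgroup \cite[proof of Lemma 4.1]{pas}. It is nilpotent on such vectors by \cite[Corollary 3.3]{pas}.
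\end{proof}

Let $\ell$ be a $J_C$-stable line in a smooth representation of $G'$. For $x\in W$ the line $x\ell$ is well defined, and $\ell_x=x^{-1}\tr_{C,xC}\,\ell$ is zero or a $J_C$-stable line. Write $T_s\ell=\ell_s$ for $s\in\Sigma$. The braid and quadratic relations in characteristic $p$ give
\begin{equation}\label{hecke}
T_s\ell_x=\ell_{xs}\quad\text{if }xs>x,\qquad T_s\ell_x\subseteq\ell_x\quad\text{if }xs<x.
\end{equation}
We call $\ell$ an \emph{eigenline} if $T_s\ell\subseteq\ell$ for all $s\in\Sigma$. The next lemma is a form of \cite[Lemma 3.4]{pas}.

\begin{lem}\label{step}
If $\beta(w,s)\in\Phi^+$ and $T_s\ell\subseteq\ell$, then $ws\ell\subseteq\spn{U_{wsC}w\ell}$. Hence, if $\ell$ is an eigenline and an ascending gallery leads from $wC$ to $w'C$, then $w'\ell\subseteq\spn{U_{w'C}w\ell}$.
\end{lem}
\begin{proof}
Put $D=wC$, $D'=wsC$ and let $y$ span $w\ell$. The vector $\sum_{u\in U_{D'}/U_D}uy$ spans $wsT_s\ell$, so we may assume that it is zero. If $r$ lifts $wsw^{-1}$, then $ry=-\sum_{u\notin U_D}ruy$. The alcoves of the building which contain the common face of $D$ and $D'$ are $D'$ and the $U_{D'}$-translates of $D$. For $u\notin U_D$ we have $ruD\ne D'$, so $ru\in U_{D'}J_D$.
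\end{proof}

\begin{prop}\label{walk}
Let $\ell$ be a $J_C$-stable line. There are an ascending gallery $C=D_0,\dots,D_m$ and $J_{D_i}$-eigenvectors $y_i\neq0$, with $y_0\in\ell$ and $y_i\in\spn{U_{D_i}y_{i-1}}$, such that one of the following holds:
\begin{itemize}
\item[(a)] $y_m$ spans $w\ell'$ for some $w\in W$ and some eigenline $\ell'$;
\item[(b)] all the traces of $y_m$ along some infinite ascending gallery from $D_m$ are non-zero.
\end{itemize}
\end{prop}
\begin{proof}
A \emph{state} is a pair $(w,x)\in W^2$ with $\ell_x\ne0$; it stands for the line $w\ell_x$. Each $s$ with $\beta(w,s)\in\Phi^+$ defines a \emph{move}. If $xs>x$ and $\ell_{xs}\ne0$, the move leads to $(ws,xs)$ and is called \emph{active}. The new line is then the trace of the old one. Otherwise the move leads to $(ws,x)$. In this case $T_s\ell_x\subseteq\ell_x$ by \eqref{hecke}, and Lemma \ref{step} applies. So it suffices to reach, from $(1,1)$, a state for which $\ell_x$ is an eigenline or from which there is an infinite sequence of active moves.

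Any ascending step has a translate which can be reached from a given alcove by an ascending gallery. Hence from any state we can reach a move with prescribed $s\in\Sigma$, or with prescribed $\beta(w,s)\in\Phi^+$.

Attach to each state the set $\Psi$ of all $\beta(x,s)$ for the active moves $(w,x)\to(ws,xs)$ which can be reached from it. This set can only shrink under moves. Pass to a reachable state where it is minimal; from then on it is constant. If $\Psi=\emptyset$, then $x$ never changes and every $s$ occurs in an inactive move, so $\ell_x$ is an eigenline.

Suppose $\Psi\ne\emptyset$. From any state $(w,x)$ there is an infinite sequence of moves in which each element of $\Psi$ occurs infinitely often. The successive values $x_n$ of $x$ give a minimal gallery, which extends a minimal gallery from $C$ to $xC$ and whose steps have directions in $\Psi$. A minimal gallery crosses parallel walls in the same direction. So for points $p_n\in x_nC$ we have $(\beta,p_n)\to+\infty$ if $\beta\in\Psi$, while $(\beta,p_n)$ is bounded if $\beta\notin\pm\Psi$. Projecting $p_n$, for $n$ large, to the orthogonal complement of the latter $\beta$, we get a vector $\xi$ with
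$$\Psi=\{\beta\in\Phi:(\beta,\xi)>0\}.$$
Fix such a $\xi$. If $\beta(x,s)\in\Psi$, the wall between $xC$ and $xsC$ separates $xC$ from $x_nC$ for large $n$. Then a minimal gallery from $C$ to $x_nC$ passes through $xC$ and next through $xsC$, so $xs>x$ and $\ell_{xs}\ne0$.

Let $\xi'$ be the image of $\xi$ under the linear part of $wx^{-1}$. We have shown that a move with $\beta=\beta(w,s)$ is active if and only if $(\beta,\xi')>0$. An active move does not change $\xi'$, and an inactive one replaces it by $\xi'-2(\beta,\xi')\beta$. So $(\rho,\xi')$ never decreases, and it increases if $(\beta,\xi')<0$. It takes finitely many values, and we pass to a reachable state where it is maximal. From then on $\xi'$ is constant and every move has $(\beta,\xi')\ge0$. As every $\beta\in\Phi^+$ occurs, $\xi'$ is dominant.

Alcoves are bounded and $\xi'\neq0$, so for each $w$ there is an $s$ with $(\beta(w,s),\xi')>0$. By dominance this step is ascending, and the move is active. We can repeat this indefinitely.
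\end{proof}

\begin{cor}\label{eigen}
Let $t\in S$ be contracting, and let $\pi$, $\pi'$ be smooth representations of an open subgroup containing $t$ and $G'$, with $\pi$ nil. Let $0\neq V\subseteq\pi$ be stable under $t^{\ZZ}Z_0U$. Let $\phi:V\to\pi'$ be an injective linear map commuting with $t$ and $U$, such that $\phi^z\in k^\times\phi$ for all $z\in Z_0$. Then $\phi(V)$ contains $w\ell$ for some $w\in W$ and some eigenline $\ell$.
\end{cor}
\begin{proof}
We begin as in \cite[Proposition 4.2]{pas}. The graph of $\phi$ is stable under $t^{\ZZ}Z_1U$. Applying a power of $t$, we find in it a vector $\gamma\neq0$ fixed by $\Ub_C$. Then $\spn{I_C\gamma}=\spn{U_CZ_1\gamma}$ lies in the graph and has non-zero $I_C$-invariants. So the $Z_0$-stable space $\{v\in V^{I_C}:\phi(v)\in\pi'^{I_C}\}$ is non-zero, and contains a $Z_0$-eigenvector $v_0$.

Apply Proposition \ref{walk} to $y_0=\phi(v_0)$. We have $y_i=\phi(v_i)$ with $v_i\in\spn{U_{D_i}v_{i-1}}$. By induction $v_i$ is fixed by $I_{D_i}$: it is fixed by the normal subgroup $I_{D_{i-1}}\cap I_{D_i}$, and by $U_{D_i}$ because $\phi$ is injective. As $\phi$ commutes with ascending traces and $\pi$ is nil, case (b) cannot occur.
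\end{proof}

\section{Supersingular representations}
In this section $\pi$ is an irreducible nil representation of $G$ with a central character. Fix $Y$ and a contracting $t\in S\cap S'Z_G$, and choose $t'\in S'\cap tZ_G$. Set
$$H_*=t^{\ZZ}YU,\qquad H_0=Z_0H_*,\qquad G_*=H_*G'.$$
These groups are normalised by $Z$, and $H_*$ has finite index in $H_0$. The group $G_*$ is open and normal in $G$, and $G_*Z_G$ has finite index. By Clifford theory $\pi|_{G_*}$ is semisimple of finite length.

Let $\tau$ be an irreducible summand and $R=\End_{G_*}(\tau)$, a division ring. For a smooth representation $\pi'$ of $G_*$ put
$$E=\Hom_{H_*}(\tau,\pi'),\qquad E_0=\Hom_{G_*}(\tau,\pi').$$
The group $Z'$ acts on $E$ by conjugation, and $Z_0$ acts through a finite quotient. Our aim is to prove that $E=E_0$.

\begin{lem}\label{H0}
\begin{itemize}
\item[(i)] $\tau|_{H_0}$ is irreducible.
\item[(ii)] A $Z_0$-eigenvector $\phi\in E$ is injective and has $G_*$-stable image. Moreover $E^{Z_0}=E_0$.
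\item[(iii)] For $v\in\tau$ there are a compact set $\Omega\subset U$ and a finite set $L\subset\tau$ such that $v\in\spn{\Omega t^nL}$ for all $n\ge0$. We may take $\Omega$ disjoint from any given proper standard Levi subgroup $M$.
\end{itemize}
\end{lem}
\begin{proof}
Let $\ell$ be an eigenline. A subspace stable under $t'^{\ZZ}U$ which contains one $w\ell$ contains all of them, by Lemma \ref{step}, and so contains $\spn{G'\ell}$. If it is also $H_0$-stable, its largest $G'$-stable subspace is therefore non-zero and $G_*$-stable. Since $Z_G$ acts on $\pi$ by scalars, Corollary \ref{eigen}, applied to an inclusion, gives (i).

By (i), an eigenvector $\phi$ is injective and $V=\phi(\tau)$ is irreducible under $H_0$. By Corollary \ref{eigen}, $V$ contains some $w\ell$, and by Lemma \ref{step} it contains $t'^{-1}w\ell$. So the irreducible $H_0$-representations $V$ and $t'^{-1}V$ meet, and are equal. By the first paragraph $V$ is $G_*$-stable. If $\phi\in E^{Z_0}$, we apply this to $(1,\phi):\tau\to\tau\oplus\pi'$ and find that the graph of $\phi$ is $G_*$-stable.

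The space $\tau$ is spanned by vectors $uy$, where $u\in U$ and $y$ spans $w\ell$ for an eigenline $\ell$. With $D=wC$, Lemma \ref{step} gives $uy\in\spn{uU_Dt^ny}$. This proves the first part of (iii). If $uU_D$ meets $M$, we may assume $u\in M$, since $U_D$ fixes $y$. Let $MN$ be the standard parabolic subgroup with Levi factor $M$, and let $a\in S$ be central in $M$ and contract $N$. An infinite ascending gallery passes through the alcoves $a^{-j}D$, and $U_{a^{-j}D}/U_D$ has representatives in $N$. As $\pi$ is nil, $y=-\sum_i n_iy$ with $n_i\in N\setminus U_D$. The sets $un_iU_D$ do not meet $M$.
\end{proof}

Let $\psi$ and $e$ be linear maps between two smooth representations of $G_*$. We say that $\psi$ has the \emph{value} $e$ at $g\in G'$ if $g$ has a neighbourhood $\mathcal V$ in $G'$ such that, for each vector $v$ and all $n$ large enough in terms of $v$,
$$\psi^{ht^n}v=ev\quad\text{for all }h\in\mathcal V.$$
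Values are compatible with sums and composition, and the value of $\psi^h$ at $g$ is the value of $\psi$ at $hg$. The element $t$ is central in $Z$, and $t^{-n}\bar ut^n\to1$ uniformly for $\bar u$ in a compact subset of $\Ub$. This has two consequences, for $z\in Z'$, $u\in U$ and $\bar u\in\Ub$. First, if $\psi$ has the value $e$ at $g$, it has the value $e^z$ at $gz\bar u$. Second, an $H_*$-map $\phi$ has the value $\phi^z$ at $uz\bar u$. In particular, if $\bar uu\in Uz\Ub$, then
\begin{equation}\label{values}
\phi\text{ has the values }\phi,\ \phi\text{ at }1,\ u;\qquad \phi^{\bar u}\text{ has the values }\phi,\ \phi^z\text{ at }1,\ u.
\end{equation}

Let $\KK\supseteq k$ be a subfield of the centre of $R$. Call $\psi\in\End_{\KK}(\tau)$ \emph{bounded} if for each $v\in\tau$ the vectors $\psi^gv$, $g\in G'$, span a finite-dimensional $\KK$-space. The bounded operators form a ring which contains $R$ and is stable under conjugation by $G'$.

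\begin{lem}\label{nomult}
Suppose that a bounded operator $\psi$ has the value $0$ at one point of $G'$ and the value $e$ at another. Then $\spn{e^z:z\in Z'}\cap R=0$.
\end{lem}
\begin{proof}
Let $X$ be the compact space of minimal parabolic subgroups of $G$. Say that an operator \emph{vanishes} at $g\Pb g^{-1}$ if it has the value $0$ at $g\in G'$. This is a well-defined open condition on $X$. The bounded operators vanishing at a given point form a two-sided ideal; boundedness is what makes it a right ideal.

After conjugating we may assume that $e$ is the value at $1$. The open set where $\psi$ vanishes contains a point $\bar uP\bar u^{-1}$. Replacing $\psi$ by $\psi^{\bar u}$, we may assume that $\psi$ vanishes at $P$. Then, for $z\in Z'$, the operator $\psi^z$ vanishes at $P$ and has the value $e^z$ at $1$. If the lemma fails, we take a linear combination and multiply by an element of $R$, and so reduce to $e=1$. Now $G'$ is transitive on pairs $(x,y)$ of opposite points of $X$. So for each such pair there is a bounded $\psi_{x,y}$ which vanishes at $x$, such that $1-\psi_{x,y}$ vanishes at $y$.

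Fix $0\neq v\in\tau$, and let $x=gPg^{-1}$ with $g\in G'$. Lemma \ref{H0} (iii) gives $v\in\spn{g\Omega t^nL}$ for all $n\geq0$. The image $X_x$ of $g\Omega$ in $X$ is a compact set of points opposite to $x$. An operator which vanishes on $X_x$ kills $g\Omega t^nL$ for large $n$, and hence kills $v$. By compactness, some finite product $e_x=\prod_j(1-\psi_{x,y_j})$ vanishes on $X_x$. Thus $e_xv=0$, and $1-e_x$ vanishes at $x$.

Since $X$ is compact, some finite product $\prod_i(1-e_{x_i})$ vanishes everywhere, and so kills $v$. But each of its factors fixes $v$, a contradiction.
\end{proof}

\begin{prop}\label{rigid}
We have $E=E_0$.
\end{prop}
\begin{proof}
Throughout, $z$ is one of the generators of $Z'$ in Lemma \ref{gen}, and $\bar uu\in Uz\Ub$.

We first show that $E^{Z_1}=E_0$. This space is spanned by $Z_0$-eigenvectors; let $\phi$ be one. By Lemma \ref{H0} (ii), all the $\phi^g$ with $g\in G'$ are bijections from $\tau$ to $\phi(\tau)$. For $d\in R$ the same lemma, applied to $(\phi,\phi d):\tau\to\pi'\oplus\pi'$, shows that $d'=\phi d\phi^{-1}$ commutes with $G'$. Hence $\phi^gd=d'\phi^g$, and every $(\phi^g)^{-1}\phi^h$ commutes with $R$.

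Let $\KK$ be the centre of $R$. For $a\in S'$ the operator $\phi^{-1}\phi^a$ commutes with $H_0$, so it lies in $R$, and hence in $\KK$. Put $\psi=\phi^{-1}\phi^{\bar u}-1$, so that $\psi^g+1=(\phi^g)^{-1}\phi^{\bar ug}$. We have $G'=US'\mathcal C$ with $\mathcal C$ compact. So each $\psi^g+1$ is a $\KK$-multiple of some $(\phi^c)^{-1}\phi^{c'}$ with $c,c'\in\mathcal C$. By smoothness these operators take finitely many values on each vector, and so $\psi$ is bounded.

By \eqref{values}, $\psi$ has the values $0$ and $\theta-1$, where $\theta=\phi^{-1}\phi^z$. As $Z_0$ is normal in $Z'$, the operator $\theta$ is a $Z_0$-eigenvector in $\End_{H_*}(\tau)$. If its character were non-trivial, the span of the conjugates of $\theta-1$ would contain $1$, contrary to Lemma \ref{nomult}. So $\theta-1\in R$, and that lemma gives $\theta=1$. Thus $Z'$ fixes $\phi$, and $\phi\in E^{Z_0}=E_0$. This proves $E^{Z_1}=E_0$ for every $\pi'$.

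Now suppose that $E\ne E_0$. Choose $\phi\notin E_0$ whose class in $E/E_0$ is fixed by $Z_1$. Let $\pi''\subseteq\pi'$ be the sum of the images of the elements of $E_0$; it is a direct sum of copies of $\tau$. Modulo $\pi''$ the map $\phi$ commutes with $Z_1$, and hence with $G'$ by the first part. So $\phi^g-\phi$ has image in $\pi''$ for all $g\in G'$.

For $a\in S'$ the map $\phi^a-\phi$ is fixed by $Z_1$, because $a$ commutes with $Z_1$ and acts trivially on $E_0$. It therefore lies in $E_0$, and
$$\phi^{a^p}=\phi+p(\phi^a-\phi)=\phi.$$
So $\phi$ commutes with a cocompact subgroup of $G'$.

Let $\mathrm{pr}:\pi''\to\tau$ be a $G_*$-map. The operator $\mathrm{pr}\circ(\phi^{\bar u}-\phi)$ is then bounded, with $\KK=k$. By \eqref{values} it has the values $0$ and $e=\mathrm{pr}\circ(\phi^z-\phi)\in\End_{H_*}(\tau)$. If $e\ne0$, the span of its $Z_1$-conjugates contains a non-zero element fixed by $Z_1$. This element lies in $R$ by the first part, contrary to Lemma \ref{nomult}. So $e=0$ for every $\mathrm{pr}$, and $\phi^z=\phi$. Hence $\phi\in E^{Z'}=E_0$, a contradiction.
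\end{proof}

\begin{thm}\label{super}
Let $\pi$ be an irreducible nil representation of $G$ with a central character, and let $H$ be large. Every $H$-stable subspace of $\pi$ is $G'$-stable, and every $H$-map from $\pi$ to a smooth representation of $G$ is $G'$-equivariant.
\end{thm}
\begin{proof}
By Lemma \ref{H0} (i) and Clifford theory, $\pi|_{H_*}$ is semisimple. An $H_*$-stable subspace is thus the image of an $H_*$-endomorphism, and is $G_*$-stable by Proposition \ref{rigid}. This holds for all choices of $Y$ and $t$.

Let $t_0\in H$ be contracting and let $v\in\pi$. Choose $Y$ fixing $v$, and $t\in t_0^rY$ as in Lemma \ref{Y}. Then $V=\spn{Ut_0^{\ZZ}v}$ is stable under $H_*$, and hence under $G_*$. This gives the first assertion. Given an $H$-map $\phi$, choose $Y$ to fix $\phi(v)$ as well. Then $\phi|_V$ commutes with $H_*$, and Proposition \ref{rigid} applies to each irreducible summand of $V$.
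\end{proof}

With Lemma \ref{nil}, this proves Theorem \ref{main} (i) and (ii).

\begin{cor}\label{deep}
Let $\pi$ be as in Theorem \ref{super}, let $v\in\pi$ and let $t_0$ be contracting. There are a compact $\Omega\subset U$ and a finite $L\subset\spn{Ut_0^{\ZZ}v}$ such that $v\in\spn{\Omega t_0^nL}$ for all $n\ge0$. We may take $\Omega$ disjoint from a given proper standard Levi subgroup.
\end{cor}
\begin{proof}
Apply Lemma \ref{H0} (iii) to the summands of the space $V$ above, and replace $L$ by $\bigcup_{0\le i<r}t_0^{-i}YL$.
\end{proof}

\section{Non-supersingular representations}
Let $Q=MN$ be a standard parabolic subgroup, with opposite $\Qb=M\Nb$. Let $\Delta_M$ be the set of simple roots of $M$, put $U_M=U\cap M$, and define $M'$ as we did $G'$. We realise $\FF=\Ind_{\Qb}^G\sigma$ as the locally constant functions $f:G\to\sigma$ with $f(gq)=q^{-1}f(g)$, on which $G$ acts by left translation.

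The Bruhat decomposition gives a $P$-stable filtration of $\FF$. Its graded pieces $V_w$ are indexed by the elements $w$ of the finite Weyl group with $wU_Mw^{-1}\subseteq U$. Put $N_w=U\cap wNw^{-1}$. Restricting functions to $N_ww$ gives
$$V_w=\Cc(N_w,\sigma).$$
Here $N_w$ acts by translation, and $b\in P\cap wMw^{-1}$ sends $1_A\otimes x$ to $1_{bAb^{-1}}\otimes(w^{-1}bw)x$. The subspace $V_1$ generates $\FF$. Primes will denote the same objects for a second representation $\sigma'$ of $M$.

Unless we say otherwise, $\sigma$ and $\sigma'$ are irreducible and nil, with central characters, and $H$ is large. For $M=Z$ the argument for (i) below is essentially that of \cite{vig}.

\begin{prop}\label{cell}
Put $M_w=w^{-1}(H\cap Z)w\,M'$.
\begin{itemize}
\item[(i)] The $H$-stable subspaces of $V_w$ are the $\Cc(N_w,\sigma_1)$ with $\sigma_1\subseteq\sigma$ stable under $M_w$. Thus the length of $\FF|_H$ is the sum of the lengths of the $\sigma|_{M_w}$.
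\item[(ii)] Every $H$-map $V_w\to V'_w$ has the form $f\mapsto\phi_0\circ f$, with $\phi_0\in\Hom_{M_w}(\sigma,\sigma')$.
\end{itemize}
\end{prop}
\begin{proof}
View $\sigma$ as a representation of $wMw^{-1}$, in which $H_w=H\cap wMw^{-1}$ is large. Let $t\in H$ be contracting, let $x\in\sigma$, and take $\Omega\subset wU_Mw^{-1}$ and $L\subset\spn{H_wx}$ from Corollary \ref{deep}. Let $N_0$, $N_1$ be compact open subgroups of $N_w$. For large $n$, every element of $\Omega t^n$ conjugates $N_1$ into $N_0$, and so
\begin{equation}\label{shrink}
1_{N_0}\otimes x\in\spn{N_0\Omega t^n(1_{N_1}\otimes L)}.
\end{equation}

Let $V\subseteq V_w$ be $H$-stable. Let $\sigma_1$ be the set of $x$ such that $1_{N_1}\otimes x\in V$ for all sufficiently large compact open subgroups $N_1$. It is an $H_w$-stable subspace, so it is $M_w$-stable by Theorem \ref{super}. By \eqref{shrink}, $V\supseteq\Cc(N_w,\sigma_1)$. Suppose that the image of $V$ in $\Cc(N_w,\sigma/\sigma_1)$ contains some $f\ne0$, and let $N_1$ contain the support of $f$. Taking $N_1$-invariants in $\spn{N_1f}$ gives $1_{N_1}\otimes x\in V$ with $x\notin\sigma_1$, which is absurd. Conversely, $\Cc(N_w,\sigma_1)$ is induced from $H\cap w\Qb w^{-1}$, so it is $H$-stable.

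If $\phi:V_w\to V_w'$ is an $H$-map, \eqref{shrink} with $n$ large shows that $\phi(1_{N_0}\otimes x)$ is supported in $N_0$. Being fixed by $N_0$, it equals $1_{N_0}\otimes\phi_0(x)$. Summing over cosets shows that $\phi_0$ does not depend on $N_0$. It commutes with $H_w$, and Theorem \ref{super} applies.
\end{proof}

By Clifford theory for $\sigma$, each $V_w$ is irreducible over $P$, semisimple of finite length over any group $H_*$, and finitely generated over $H$. For the last point, choose $Y$ fixing some $x\neq0$ in $\sigma$; as $YM'Z_M$ has finite index in $M$, finitely many $Z$-translates of $x$ generate $\sigma$ over $M'$.

\begin{proof}[Proof of Theorem \ref{main} (iv)]
By \cite{bs}, $\St|_P\cong\Cc(U)$, which is $V_1$ for $M=Z$ and $\sigma$ trivial. So large subgroups act irreducibly. Conversely, let $H\subseteq P$ be closed and act irreducibly.

Suppose that $H$ has no element $uz$ with $z$ contracting. Then each $H$-translate $1_{uU_{zC}}$ of $1_{U_C}$ is right invariant under $U_\alpha\cap U_C$ for some $\alpha\in\Delta$. Choose $g\in G$ such that, for every $w$ in the finite Weyl group, $gw\Pb=u_w\Pb$ with $u_w\in U$. After multiplying $g$ on the left by a power of a contracting element, all the $u_w$ lie in $U_C$. They are distinct, and $u_w^{-1}u_{ws_\alpha}\in U\cap\Pb s_\alpha\Pb\subset U_\alpha$. So the non-zero linear form $f\mapsto\sum_w\mathrm{sgn}(w)f(u_w)$ kills $\spn{H1_{U_C}}$, a contradiction.

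Thus $H$ contains some $ut$ with $t$ contracting. We have $ut=xtx^{-1}$ for the convergent product $x=u\,(tut^{-1})(t^2ut^{-2})\cdots$, so we may assume $t\in H$. Choose $n_i\to\infty$ such that $t^{n_i}\to1$ in the compact group $Z/S$. For $uz\in H$ we get $t^{n_i}uzt^{-n_i}\to z$. Hence $H=(H\cap U)(H\cap Z)$. The functions vanishing on the closed set $H\cap U$ form a proper $H$-stable subspace, which must be zero. So $U\subseteq H$.
\end{proof}

The next lemma is a variant of Emerton's adjunction for ordinary parts \cite{em} and of \cite[Theorem 5.4]{pas}.

\begin{lem}\label{glue}
Let $a\in S$ be central in $M$ and contract $N$. Let $\kappa$ be any smooth representation of $M$ on which $a$ acts by a scalar, and let $\pi'$ be a smooth representation of $G$. Then restriction gives
$$\Hom_G(\Ind_{\Qb}^G\kappa,\pi')\cong\Hom_Q(\Cc(N,\kappa),\pi').$$
\end{lem}
\begin{proof}
Let $\phi$ be a $Q$-map, and suppose that $f$ and $gf$ both lie in $\Cc(N,\kappa)$. There is a finite set $L\subset\Cc(N,\kappa)$ such that, for all large $j$, $f$ is a combination of vectors $na^jl$, with $l\in L$ and $n$ in the support of $f$. Write $gn=q\bar n$ with $q\in Q$; then $\bar n$ stays in a compact subset of $\Nb$. For large $j$, the element $a^{-j}\bar na^j$ fixes $L$ and $\phi(L)$, so $\phi(gna^jl)=qa^j\phi(l)=g\phi(na^jl)$. Hence $\phi(gf)=g\phi(f)$.

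Thus the maps $g\phi g^{-1}$, defined on the functions supported in $gN\Qb$, agree on overlaps. Partitioning $G/\Qb$ into small compact open sets, we glue them to the unique $G$-map extending $\phi$.
\end{proof}

To recover the action of $Z'$ on $\sigma$ we look at the cells next to the open one. Let $\alpha\in\Delta\setminus\Delta_M$, and let $s\in G_\alpha$ represent its reflection. Let $\FF_\alpha\subseteq\FF$ consist of the functions supported in the open set $P\Qb\cup Ps\Qb=U^\alpha G_\alpha\Qb$, so that $\FF_\alpha/V_1=V_s$. For $1\neq u\in U_\alpha$ put $z(u)=m(u)^{-1}s\in Z\cap G_\alpha$. In the decomposition $u=\bar u\,m(u)\bar u'$, the factor $\bar u$ tends to $1$ as $u\to\infty$. So for $f\in\FF$ we have
\begin{equation}\label{asymp}
f(u)=z(u)f(s)\quad\text{for all }u\in U_\alpha\text{ outside a compact set.}
\end{equation}

\begin{lem}\label{disj}
If $w\in\{1,s\}$ and $w'\notin\{1,w\}$, then $\Hom_U(V_w,V'_{w'})=0$.
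\end{lem}
\begin{proof}
Let $\lambda$ be a dominant cocharacter with centraliser $M$. We claim that some positive root $\gamma$ satisfies $\gamma(w\lambda)>0>\gamma(w'\lambda)$. If not, a root hyperplane can strictly separate $w\lambda$ from $w'\lambda$ only when $w=s$ and it is the hyperplane of $\alpha$. Take two points near the ends of the open segment between them, and shift both by the same small generic vector. We obtain Weyl chambers whose closures contain $w\lambda$ and $w'\lambda$, and which are equal or, when $w=s$, possibly exchanged by $s$. So $w'\lambda\in\{w\lambda,\lambda\}$, which is excluded.

A non-zero $U$-map, followed by evaluation at $w'$, gives a non-zero linear map on $V_w$ invariant under $U\cap w'\Nb w'^{-1}\supseteq U_\gamma$. But $U_\gamma\subseteq N_w$ acts on $V_w$ by translation, and has no non-zero $k$-valued Haar measure.
\end{proof}

\begin{lem}\label{boundary}
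Suppose that $H$ contains a subgroup of finite index of $S$. Let $\phi:\FF_\alpha\to\FF'_\alpha$ be an $H$-map which is given on $V_1$ by $\phi_0:\sigma\to\sigma'$. There are linear maps $\phi_1,\nu:\sigma\to\sigma'$ such that $\phi(f)(s)=\phi_1(f(s))$ and
\begin{equation}\label{fe}
z(u)\phi_1=\phi_0z(u)+\nu\quad\text{for all }1\neq u\in U_\alpha.
\end{equation}
If $\alpha$ is not orthogonal to $\Delta_M$, then $\nu=0$.
\end{lem}
\begin{proof}
The map $\mu(f)=\phi(f)(1)-\phi_0(f(1))$ factors through $V_s$. Let $t\in H$ be contracting. For $l\in\FF_\alpha$, both $l$ and $\phi(l)$ are supported in $AG_\alpha\Qb$ for some compact $A\subset U^\alpha$. For $u\in U^\alpha$, the set $uG_\alpha\Qb$ contains $1$ only if $u\in U_M$. Hence $\mu(ut^nl)=0$ for large $n$, uniformly for $u$ in a compact subset of $U^\alpha\setminus U_M$.

We have $U^\alpha=N_s\rtimes sU_Ms^{-1}$. By \eqref{shrink}, $\mu$ kills $1_{n_0N_0}\otimes x\in V_s$ whenever $n_0N_0\Omega$ is disjoint from $U_M$. If $\alpha$ is orthogonal to $\Delta_M$, then $sU_Ms^{-1}=U_M$, and this holds when $n_0\notin N_0$. Otherwise $M\cap sMs^{-1}$ is a proper standard Levi subgroup of $sMs^{-1}$, defined by the roots of $\Delta_M$ orthogonal to $\alpha$. It contains the projection of $U_M$ to $sU_Ms^{-1}$. Choosing $\Omega$ disjoint from it, we get $\mu=0$. In both cases $\mu(f)=\nu(f(s))$ for some $\nu$.

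For $u\in U_\alpha$ we have $(u^{-1}f)(s)=f(s)$, and so $\phi(f)(u)=\phi_0(f(u))+\nu(f(s))$. By \eqref{asymp}, $\phi(f)(s)$ depends only on $f(s)$, which defines $\phi_1$. Moreover $\delta(u)=z(u)\phi_1-\phi_0z(u)-\nu$ kills any given vector when $u$ is large.

Choose $b\in S\cap H$ such that $a=s^{-1}bs$ is central in $M$ and contracts $N$. The $b$-equivariance of $\phi$ gives $\phi_0b=b\phi_0$, $\phi_1a=a\phi_1$ and $\nu a=b\nu$. Also $z(bub^{-1})=bz(u)a^{-1}$. So $\delta(bub^{-1})=b\,\delta(u)a^{-1}$. Since $a$ acts on $\sigma$ by a scalar and $b$ expands $U_\alpha$, we get $\delta(u)=0$.
\end{proof}

\begin{lem}\label{rankone}
In Lemma \ref{boundary}, suppose that $\phi_0$ and $\phi_1$ are bijective. Then $\phi_0$ commutes with all the elements $m(u)^{-1}m(u')=z(u)z(u')^{-1}$.
\end{lem}
\begin{proof}
This is clear from \eqref{fe} if $\nu=0$. So we may assume that $\alpha$ is orthogonal to $\Delta_M$, and that the image $\Gamma$ of $Z\cap G_\alpha$ in $\GL(\sigma\oplus\sigma')$ is non-trivial. Then $G_\alpha$ commutes with $M'$, so $Z\cap G_\alpha$ is normal in $M=ZM'$. Its maximal pro-$p$ subgroup is also normal, and therefore acts trivially. As $S\cap G_\alpha$ is central in $M$, the group $\Gamma$ is finite.

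We claim that the $z(u)$ fill out a union of cosets $z_j\Gamma_j$ in $\Gamma$, where the subgroups $\Gamma_j$ commute with each other, have order prime to $p$, are permuted by $M$, and are not all trivial. Number the vertices of the apartment of $G_\alpha$ by $j\in\ZZ$. The reductive quotient at $j$ has derived group covered by $\SL_2$ or $\SU_3$ over a finite field. In these two groups the elements $m(u)$ fill the non-trivial coset of the diagonal torus in its normaliser. So, modulo the pro-$p$ subgroup, the $m(u)$ which act as the reflection in $j$ fill a coset of the image of that torus. This gives the claim, unless all these tori act trivially.

In that case, work modulo the tori. There is one element $m_j$ for each $j$. As the set of $m(u)$ is stable under inversion and under conjugation by its own elements, $m_j^2=1$ and $m_jm_{j-1}m_j=m_{j+1}$. So $m_j=(m_1m_0)^jm_0$. By Lemma \ref{gen} for $ZG_\alpha$, the group $\Gamma$ is cyclic and the $z(u)$ fill it. Its Sylow $p$-subgroup is normalised by $M$, hence is trivial. So the claim holds with the single coset $\Gamma$.

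Let $e_j$ be the projector onto the $\Gamma_j$-invariants. Averaging \eqref{fe}, and subtracting the result from \eqref{fe}, we get
$$\nu=z_je_j\phi_1-\phi_0z_je_j,\qquad z_j(1-e_j)\phi_1=\phi_0z_j(1-e_j).$$
The second identity gives $\phi_1(\sigma^{\Gamma_j})=\sigma'^{\Gamma_j}$. Let $J$ be a maximal set of indices such that $\sigma_J=\bigcap_{j\in J}\sigma^{\Gamma_j}\ne0$. Some index $j$ is not in $J$, since otherwise irreducibility would make all the $\Gamma_j$ trivial. By maximality, $e_j$ kills $\sigma_J$ and $\phi_1(\sigma_J)=\sigma'_J$. So $\nu$ kills $\sigma_J$. The sum of these spaces $\sigma_J$ is $M$-stable, and hence $\nu=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (iii)]
By the classification in \cite{ahhv}, $\pi$ is a quotient of some $\FF=\Ind_{\Qb}^G\sigma$ of the following kind: $\Delta_M$ is the union of two orthogonal subsets, defining Levi subgroups $M_1$ and $M_2$, and $\sigma$ is trivial on $M_2'$ and is irreducible, admissible and supersingular on $M_1$. By Lemma \ref{nil}, $\sigma$ is nil. By \cite[Theorem 1.1]{ahv}, if $Q_1$ is a standard parabolic subgroup and some smooth representation parabolically induced from $\Qb_1$ has a non-zero map to $\pi$, then $Q_1\supseteq Q$. Let $Q'$, $\sigma'$, $\FF'$ be the corresponding data for $\pi'$. As $V_1$ is irreducible over $P$ and generates $\FF$, it embeds in $\pi$.

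Let $\phi:\pi\to\pi'$ be an $H$-isomorphism. Since $\pi$ is finitely generated over every large subgroup, Lemma \ref{Y} shows that $\phi$ commutes with some $H_*$. Over $H_*$ both representations have finite length. Their composition factors have finite-dimensional endomorphism rings, by Proposition \ref{cell} (ii) and admissibility. So $\Hom_{H_*}(\pi,\pi')$ is finite-dimensional. The finitely generated abelian group $S/(S\cap Y)$ acts on it with finite image, because every element of $\GL_n(k)$ has finite order. Enlarging $H$, we may therefore assume that it contains $H_*$ and a subgroup of finite index of $S$.

Choose $a\in S\cap H$ which is central in $M$, contracts $N$ and acts trivially on $\sigma$. Then $\kappa=\Hom_{a^{\ZZ}N}(\Cc(N),\pi')$ is non-zero. It is a smooth representation of $M$, because $\Cc(N)$ is generated over $a^{\ZZ}N$ by one vector. Lemma \ref{glue} gives a non-zero map $\Ind_{\Qb}^G\kappa\to\pi'$, so $Q\supseteq Q'$. By symmetry $Q=Q'$.

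The $P$-composition factors of $\pi'$ are among the $V'_w$. Lemma \ref{disj}, applied to $\phi$ and $\phi^{-1}$, shows that $\phi(V_1)=V'_1$. It also shows that, for $\alpha\notin\Delta_M$, $\phi$ maps the image of $\FF_\alpha$ in $\pi$ onto the image of $\FF'_\alpha$ in $\pi'$. By Proposition \ref{cell}, $\phi$ is given on $V_1$ by a bijection $\phi_0:\sigma\to\sigma'$ commuting with $(H\cap Z)M'$.

We claim that $\phi_0$ commutes with $Z'$. By Lemma \ref{gen} it is enough to treat the elements $z(u)z(u')^{-1}$ for $\alpha\notin\Delta_M$. Since $V_s$ and $V_s'$ are irreducible over $P$, there are two cases. If $\FF_\alpha$ and $\FF'_\alpha$ embed in $\pi$ and $\pi'$, we apply Lemma \ref{boundary} to $\phi$ and $\phi^{-1}$, and then Lemma \ref{rankone}. Otherwise their images are $V_1$ and $V_1'$. Then Lemma \ref{boundary}, applied to the resulting projector $\FF_\alpha\to V_1\subset\FF_\alpha$, shows that the action of $z(u)$ on $\sigma$ is independent of $u$. The same holds for $\sigma'$, and the claim follows.

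Thus $\phi_0$ commutes with $HG'\cap\Qb=(H\cap Z)Z'M'\Nb$. As $G'$ is transitive on $G/\Qb$, it induces an $HG'$-isomorphism $\Theta:\FF\to\FF'$ with $\Theta(V_1)=V_1'$. Let $\mathcal K$ be the kernel of $\FF\to\pi$. It embeds in $\FF/V_1$. By Lemma \ref{disj} and the semisimplicity of the $V_w$, it has no $H_*$-composition factor in common with $V_1$. The sum of the $Z$-translates of the image of $\Theta(\mathcal K)$ in $\pi'$ is therefore a $G$-stable subspace with no factor in common with $V'_1$, so it is zero. The same applies to $\Theta^{-1}$, and $\Theta$ induces an $HG'$-isomorphism $\pi\cong\pi'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gl2}]
Characters and supersingular representations are covered by Lemma \ref{nil} and Theorem \ref{super}. The rest of (i) follows from Proposition \ref{cell}.

Let $\xi$ be a smooth character of $Z$. By Lemma \ref{Y}, an $H$-map from $\Cc(U,\xi)$ to $\pi'$ commutes with some $Y$. Put $\kappa=\cInd_{(H\cap Z)Y}^Z\xi$. Frobenius reciprocity and Lemma \ref{glue} give
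\begin{equation}\label{frob}
\Hom_{HY}(\Cc(U,\xi),\pi')\cong\Hom_P(\Cc(U,\kappa),\pi')\cong\Hom_G(\Ind_{\Pb}^G\kappa,\pi').
\end{equation}
Taking $\xi$ trivial proves (iii).

Let $\pi=\Ind_P^G\chi\cong\Ind_{\Pb}^G\xi$ be a principal series, where $\xi=\chi^s$ is non-trivial on $Z'$. We have $\pi/V_1\cong\chi$. If $\chi|_H$ extends to $G$, this quotient map is an $H$-map to a character of $G$ which is not $G'$-equivariant. Assume that it does not extend. Then no smooth representation of $G$ contains $\chi|_H$. Indeed, an $H$-eigenvector is fixed by $\Ub$, as in \cite[Lemma 5.1]{pas}, and hence by an open subgroup containing $G'$.

Let $\phi:\pi\to\pi'$ be an $H$-map. By \eqref{frob} there are $x\in\kappa$, on which $H\cap Z$ acts by $\xi$, and a $G$-map $\Theta:\Ind_{\Pb}^G\kappa\to\pi'$ such that $\Theta(f\otimes x)=\phi(f)$ for $f\in V_1$. A contracting element acts on $\kappa$ by a scalar. So, as in Proposition \ref{cell} (i), the kernel of $\Theta$ on $\Cc(U,\kappa)$ is $\Cc(U,\kappa_0)$ for a subrepresentation $\kappa_0$. Replacing $\kappa$ by $\kappa/\kappa_0$, we may assume that this kernel is zero.

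Modulo the image of $\Theta$, the map $\phi$ factors through $\chi$, and so vanishes. Choose $f\in\pi$ with $f(s)=1$, and $f'$ with $\Theta(f')=\phi(f)$. Then $(u-1)f'=(u-1)f\otimes x$ for all $u\in U$, so $f'-fx$ is a constant $y$ on $U$. By \eqref{asymp},
$$z(u)f'(s)=\xi(z(u))x+y\quad\text{for large }u.$$
Let $z\in Z'$. For large $u$ we have $zz(u)=z(u')$ with $u'$ large. Comparing the two equations gives $\xi(z(u))\,(zx-\xi(z)x)=y-zy$. As $\xi(z(u))$ takes at least two values for large $u$, we get $zx=\xi(z)x$.

So $x$ defines an $HG'$-map $\pi\to\Ind_{\Pb}^G\kappa$. Its composite with $\Theta$ agrees with $\phi$ on $V_1$. The difference factors through $\chi$, and hence is zero.
\end{proof}

\section{Applications}\label{last}
Let $\oK$ be a complete discrete valuation ring with residue field $k$, uniformiser $\varpi_K$ and fraction field $K$. We follow the passage from $k$ to $\oK$ and $K$ in \cite[\S6]{pas}. Assume that $H$ is large and $HG'=G$. Examples are $t^{\ZZ}U$ when $G=G'$, and the mirabolic subgroup of $\GL_2(F)$.

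\begin{thm}\label{finite}
Let $\pi$ be a smooth $\oK[G]$-module of finite length whose irreducible subquotients are nil and have central characters; for instance, they may be characters or admissible supersingular representations. Then every $\oK[H]$-map from $\pi$ to a smooth $\oK[G]$-module $\pi'$ is $G$-equivariant, and every $\oK[H]$-submodule of $\pi$ is $G$-stable.
\end{thm}
\begin{proof}
We use induction on the length. If $\pi$ is irreducible, a map $\phi$ has image in $\pi'[\varpi_K]$, and Theorem \ref{super} applies. In general, let $\pi_1\subset\pi$ be irreducible. The graph $\Gamma_1$ of $\phi|_{\pi_1}$ is $G$-stable. By induction the map $\pi/\pi_1\to(\pi\oplus\pi')/\Gamma_1$ induced by $(1,\phi)$ is $G$-equivariant. So the graph of $\phi$ is $G$-stable.

By Theorem \ref{super}, a composition series of $\pi$ over $G$ is also one over $H$. A non-zero $H$-submodule therefore contains the image of an injective $H$-map from an irreducible subquotient of $\pi$. This image is $G$-stable by the first part. We divide by it and use induction.
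\end{proof}

\begin{cor}
Let $\Pi$ be a unitary $K$-Banach space representation of $G$, and let $L$ be the unit ball for a $G$-invariant norm defining its topology. Suppose that $L/\varpi_KL$ satisfies the hypotheses of Theorem \ref{finite}. Then every continuous $K$-linear $H$-map from $\Pi$ to a unitary $K$-Banach space representation of $G$ is $G$-equivariant, and every closed $H$-stable subspace of $\Pi$ is $G$-stable.
\end{cor}
\begin{proof}
Theorem \ref{finite} applies to each $L/\varpi_K^nL$. After scaling, a continuous $H$-map preserves the unit balls, and it is then $G$-equivariant modulo every $\varpi_K^n$. If $\Pi_1$ is closed and $H$-stable and $L_1=\Pi_1\cap L$, then each $L_1+\varpi_K^nL$ is $G$-stable. So is their intersection, which is $L_1$.
\end{proof}

\end{document}
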